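\documentclass[11pt,letterpaper]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Global complex time evolution and the integrability of complexifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study real-analytic Hamiltonians $h$ whose complex-time evolution keeps a K\"ahler polarization K\"ahler for all times in the upper half-plane. On a compact manifold, these include the analytic initial velocities of smooth geodesic rays of K\"ahler metrics. Without assuming any symmetry, we show that every such Hamiltonian on a compact K\"ahler manifold is completely integrable on a nonempty open set, where it is a convex function of the moment map of a torus action. Moreover, every local maximum of $h$ is Morse--Bott and has a convergent Birkhoff normalization, whatever the arithmetic of its frequencies. We obtain the same integrability for left-invariant complexifiers on the cotangent bundle of a compact Lie group, and we find the limit of the polarizations at infinite imaginary time on the integrable set.
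\end{abstract}

\section{Introduction}

In \cite{Th}, Thiemann proposed to produce complex polarizations by continuing the flow of a Hamiltonian $h$, the ``complexifier'', to complex time $\tau$. When $h$ is the kinetic energy of a Riemannian manifold, one obtains the adapted complex structures of \cite{GSt,LS}; see \cite{HK}. For a compact Lie group $K$, the resulting quantization of $T^*K$ gives Hall's coherent state transform \cite{Ha}. Kirwin, Mour\~ao and Nunes \cite{KMN} showed that the method converges for all $\tau$ in the upper half-plane $\C^+$ for an infinite-dimensional family of convex $Ad$-invariant functions on $T^*K$, and they attached a generalized coherent state transform to each of them. They also pointed out that convergence cannot be expected for an arbitrary $h$. This raises the problem of describing the complexifiers for which it holds.

The same problem appears in K\"ahler geometry. By the work of Semmes \cite{Se} and Donaldson \cite{Do1}, geodesics in the space of K\"ahler metrics are Hamiltonian flows in imaginary time. For analytic data they exist for a short time \cite{MN}. Rubinstein and Zelditch \cite{RZ} single out the problem of determining which initial data give geodesic \emph{rays}, and they solve it for toric data: the Hamiltonian must be a convex function of the moment map. Convex functions of the moment map of a smaller holomorphic torus action also give rays \cite{LW}, and further rays come from degenerations with a circle action \cite{AT}. In these results, as in \cite{KMN}, a symmetry is part of the input. Without symmetry, Berndtsson \cite{Be} has shown that a regular geodesic defined for all \emph{real} values of its parameter comes from a holomorphic vector field, but rays are far more abundant than such lines. For the kinetic energy, global convergence is known to force nonnegative curvature \cite{LS}, and the left-invariant metrics on $SU(2)$ for which it holds were determined in \cite{ABI}.

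In this article, we will show that the symmetry is forced. We call $h$ \emph{entire} if its complex-time evolution keeps the polarization K\"ahler for all $\tau\in\C^+$. Our main result, Theorem \ref{thm:main}, says that if $h$ is a real-analytic entire Hamiltonian on a compact real-analytic K\"ahler manifold, then there is a nonempty open set with a free Hamiltonian torus action on which
\begin{equation}\label{eq:intro}
h=f\circ\mu,\qquad \mu\text{ the moment map},\qquad f\text{ convex}.
\end{equation}
Thus the flow is completely integrable there, and the form of the known examples is locally the only possible one. The torus need not act holomorphically. In Theorem \ref{thm:K} we prove \eqref{eq:intro} for analytic complexifiers on $T^*K$ which are only assumed to be left-invariant.

The torus is built at the maxima of $h$. We will first show that every local maximum of an entire Hamiltonian is Morse--Bott, and then that its Birkhoff normalization converges (Corollary \ref{cor:birkhoff}). No Diophantine or nonresonance condition is needed, in contrast with the generic divergence found by Siegel \cite{Si}. The reason is that evolution in $\C^+$ forces the formal normalization to contain frequencies of only one sign. A series of this kind is the solution of a Riemann--Hilbert problem, which has no small divisors. We then reduce by the torus and repeat the argument at a maximum of the reduced Hamiltonian.

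Several ingredients have earlier sources. Siegel-space-valued functions of complex time were used in \cite{LS}. The description of a Birkhoff normalization as a torus action is due to Zung \cite{Zu}, who proves convergence assuming integrability. Our Riemann--Hilbert problem is modelled on the ones for holomorphic discs in \cite{Le,Do2}. We do not prove that the open set in \eqref{eq:intro} is dense; see Remark \ref{rem:open}.

\section{Preliminaries}

Unless stated otherwise, all manifolds, tensors, functions and actions are real analytic. We define $X_h$ by $\iota_{X_h}\omega=dh$ and denote its flow by $\Phi_t$.

For a real symplectic vector space $(V,\omega)$, let $\kappa(u)=i\omega(u,\bar u)$ for $u\in V_\C$, and let $\fS(V)$ be the Siegel space of complex Lagrangian subspaces on which $\kappa>0$. In Darboux coordinates, with $\omega=\sum dq_j\wedge dp_j$ and $y=(q+ip)/\sqrt2$, a point of $\fS(V)$ can be written as
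\[
\{dq+Z\,dp=0\},\quad \im Z>0,\qquad\text{or as}\qquad \{dy+B\,d\bar y=0\},\quad \|B\|<1,
\]
with $Z$ and $B$ symmetric. It determines the Euclidean norm
\begin{equation}\label{eq:norm}
|u|^2=\bar a^{\,T}(\im Z)^{-1}a,\qquad a=u_q+Zu_p .
\end{equation}
We record a K\"ahler structure on $(M,\omega)$ by its $(0,1)$-tangent bundle $\cP$, so that $\cP(x)\in\fS(T_xM)$. Its real-time evolution is
\[
\cP_t(x)=(\Phi_t^*\cP)(x)=D\Phi_t(x)^{-1}\,\cP(\Phi_tx).
\]

\begin{defn}
The function $h$ is \emph{entire at $x$} if the germ of $t\mapsto\cP_t(x)$ at $t=0$ continues analytically to a holomorphic map $\C^+\to\fS(T_xM)$. It is \emph{entire} if it is entire at every point.
\end{defn}

By the identity theorem, the continuation agrees with $\cP_t(x)$ along every interval containing $0$ on which the orbit of $x$ exists. For example, $h=p^2/2$ is entire on $\C$, with $Z(\tau)=i+\tau$.

\begin{rem}\label{rem:ray}
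Let $\omega_s=\omega+i\partial\bar\partial\varphi_s$, $s\geq0$, be a $C^\infty$ geodesic ray of K\"ahler metrics on a compact manifold, with $\omega_0=\omega$ and $\dot\varphi_0$ analytic. Put $h=-\dot\varphi_0/2$. The Monge--Amp\`ere foliation gives diffeomorphisms $F_\tau$, holomorphic in $\tau\in\C^+$, with $F_t=\Phi_t$ for real $t$ and $F_\tau^*\omega_{\im\tau}=\omega$ (\cite{Se,Do1}; see \cite[Section 2.1]{RZ}). The kernel of the $(1,0)$-part of $DF_\tau(x)$ is then the required continuation. Hence $h$ is entire, and our results apply to all such rays.
\end{rem}

We will need two permanence properties and one inequality.

\begin{lem}\label{lem:limit}
Let $B_\nu$ and $B$ be analytic curves $[-\delta,\delta]\to\{\|B\|<1\}$ with $B_\nu\to B$ uniformly. If every $B_\nu$ continues to a holomorphic map $\C^+\to\{\|B\|<1\}$, then so does $B$.
\end{lem}

\begin{proof}
A subsequence of the continuations converges weak-$*$ in $H^\infty(\C^+)$. The limit has norm at most $1$ and has boundary values $B$ on $(-\delta,\delta)$, so it continues $B$. Its norm is less than $1$ near $0$, hence everywhere by the maximum principle.
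\end{proof}

\begin{lem}\label{lem:reduce}
If $N\subset V_\C$ is isotropic, the reduction $P\mapsto((P\cap N^\omega)+N)/N$ is holomorphic on the set of Lagrangian subspaces with $P\cap N=0$. If $N$ is real, it maps Siegel space to Siegel space. In particular, an invariant entire Hamiltonian remains entire on a K\"ahler quotient.
\end{lem}

\begin{proof}
When $P\cap N=0$, the intersection $P\cap N^\omega$ is transverse, and so depends holomorphically on $P$. If $N$ is real, $\kappa$ vanishes on $N$ and descends to $N^\omega/N$. Finally, reduction commutes with the linearized flow.
\end{proof}

\begin{lem}\label{lem:twist}
Suppose that $h$ is entire at $x$ and that the orbit of $x$ exists for all time. If $u,v\in T_xM$ and $|D\Phi_t(u-tv)|$ is bounded for $t\in\R$, then $\omega(v,u)\geq0$.
\end{lem}

\begin{proof}
Suppose $\omega(v,u)=-c<0$. Choose Darboux coordinates on $T_xM$ with $v=\partial_{q_1}$ and $u=-c\,\partial_{p_1}$, and let $Z(\tau)$ represent $\cP_\tau(x)$. Put $m(\tau)=\tau+cZ_{11}(\tau)$. By \eqref{eq:norm} and the Cauchy--Schwarz inequality,
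\[
|m(t)|^2\le \im Z_{11}(t)\,|D\Phi_t(u-tv)|^2\le C\,\im m(t),\qquad t\in\R .
\]
So $m$ is bounded on $\R$, and the bounded harmonic function $\im\,(m+i)^{-1}$ is at most some $-\varepsilon<0$ on $\R$, hence on $\C^+$. This contradicts $|m(\tau)+i|\geq\im\tau$.
\end{proof}

\begin{cor}\label{cor:convex}
Let $\mu$ be the moment map of a locally free Hamiltonian torus action, not necessarily holomorphic. If $h=f\circ\mu$ is entire at $x$, then the Hessian $(f_{jk})$ at $\mu(x)$ is positive semidefinite.
\end{cor}

\begin{proof}
Given $u\in T_xM$, let $v=\sum f_{jk}\,d\mu_k(u)X_{\mu_j}$. Since $\Phi_t(x)=\exp(t\,df(\mu(x)))\cdot x$, the vector $D\Phi_t(u-tv)$ is the image of $u$ under an element of the torus, so it is bounded. Thus $\omega(v,u)=\sum f_{jk}\,d\mu_j(u)\,d\mu_k(u)\geq0$.
\end{proof}

In these last two statements $\cP$ need only be continuous, provided $\cP_t(x)$ is analytic in $t$.

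\section{Maxima of entire complexifiers}

In this section, $h$ is entire near a point $p$ at which it has a local maximum, and $h(p)=0$.

\begin{thm}\label{thm:MB}
Near $p$, the set $Y=\{h=0\}$ is a complex submanifold, the Hessian of $h$ is negative definite in the directions normal to $Y$, and the eigenvalues of $DX_h$ are constant along $Y$.
\end{thm}

The proof is a blow-up argument, for which we need four lemmas.

\begin{lem}\label{lem:linear}
There are Darboux coordinates at $p$ in which $\cP(p)=\{dy=0\}$ and the quadratic part of $h$ is
\[
h_2=-\sum_{j=1}^nw_j|y_j|^2,\qquad w_1,\dots,w_l>0,\quad w_{l+1}=\dots=w_n=0 .
\]
\end{lem}

\begin{proof}
Let $A=DX_h(p)$, so that $\cP_t(p)=e^{-tA}\cP(p)$. For $u_s=e^{-isA}u$ we have
\[
\frac{d}{ds}\kappa(u_s)=2\,\mathrm{Hess}\,h(u_s,\bar u_s)\le0,
\]
and $e^{tA}$ preserves $\kappa$ for real $t$. Hence $e^{-\tau A}\cP(p)$ is positive for $\im\tau\le0$. It is positive for $\im\tau>0$ by hypothesis. By Liouville's theorem it is constant. So $e^{tA}$ is unitary, and we diagonalize it.
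\end{proof}

We call the $w_j$ the \emph{frequencies}. Write $y=(y',y'')\in\C^l\times\C^k$, and let $R_t(y)=(e^{iw_jt}y_j)_j$ be the flow of $h_2$. By Birkhoff's theorem there is an $R_t$-invariant formal series $r=r_3+r_4+\cdots$ such that, for every $N$,
\begin{equation}\label{eq:BNF}
h=h_2+r_3+\dots+r_N+O(|y|^{N+1})
\end{equation}
in suitable Darboux coordinates with the same linear part. By invariance, every monomial of $r$ which involves $y'$ or $\bar y'$ involves both. We give $\C^n$ and $\C^k$ the constant polarization $\{dy=0\}$.

\begin{lem}\label{lem:blowup}
The cubic $r_3$ is entire on $\C^n$. If $r(0,y'')\neq0$, its lowest homogeneous part $g$ is entire on $\C^k$.
\end{lem}

\begin{proof}
The map $R_{-t}\circ\Phi_t$ is the flow of $(h-h_2)\circ R_t=r_3+O(|y|^4)$, where the remainder is uniform in $t$, and $R_t$ preserves $\cP(p)$. Therefore $\cP_{\sigma/\varepsilon}(\varepsilon y)$ converges as $\varepsilon\to0$, uniformly for small $\sigma$, to the evolution of the constant polarization under $r_3$. Lemma \ref{lem:limit} gives the first claim.

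For the second, let $d=\deg g$, take $N=2d$ in \eqref{eq:BNF}, and let $\tilde\Phi_t$ be the flow of the polynomial part. It preserves $\{y'=0\}$. Along this subspace $D\tilde\Phi_t$ is block diagonal, and its $y'$-block is unitary, because the terms quadratic in $y',\bar y'$ are Hermitian. Put $x=(0,\varepsilon y'')$ and $t=\varepsilon^{2-d}\sigma$, with $\sigma$ in a small interval. By scaling, $\tilde\Phi_t(x)=O(\varepsilon)$, and the $y''$-block converges to the differential at $y''$ of the time-$\sigma$ flow of $g$. In particular $D\tilde\Phi_t(x)$ and its inverse are bounded. Variation of constants then gives
\[
\Phi_t(x)-\tilde\Phi_t(x)=O(\varepsilon^{2-d}\varepsilon^{2d})=O(\varepsilon^{d+2}),\qquad
D\Phi_t(x)-D\tilde\Phi_t(x)=O(\varepsilon^{2-d}\varepsilon^{d+2})=O(\varepsilon^4).
\]
So the $y''$-block of the matrix $B$ of $\cP_t(x)$ converges uniformly to the matrix of the polarization evolved by $g$. A diagonal block of a matrix of norm less than $1$ has norm less than $1$, and Lemma \ref{lem:limit} applies again.
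\end{proof}

Consider the following assertion.
\begin{quote}
$(F_k)$\quad No nonzero homogeneous polynomial $g\le0$ of degree at least $3$ is entire on $\C^k$.
\end{quote}

\begin{lem}\label{lem:cond}
If $(F_k)$ holds, then Theorem \ref{thm:MB} holds whenever the kernel of the Hessian at $p$ has complex dimension $k$.
\end{lem}

\begin{proof}
Since $h\le0$, the polynomial $g$ of Lemma \ref{lem:blowup} would be nonpositive. Hence $r(0,y'')=0$. Fix one system of coordinates and let $\Sigma$ be the analytic graph over $y''$ on which $h$ is maximal as a function of $y'$. For each $N$, \eqref{eq:BNF} provides another graph over $y''$ on which $h=O(|y''|^{N+1})$. Thus $h|_\Sigma$ vanishes to infinite order at $p$, so it vanishes identically. It follows that $Y=\Sigma$ and that the normal Hessian is definite. By Lemma \ref{lem:linear}, the tangent spaces of $Y$ are complex.

Next we show that $r_3=0$. The flow of $r_3$ conserves $h_2$, so $y'$ stays bounded. Every monomial of $r_3$ has degree at least two in $y',\bar y'$, so $\dot y''$ stays bounded too, and the flow is complete. Since $r_3$ is odd, its evolved polarizations satisfy $\cP_t(y)=\cP_{-t}(-y)$. By Lemma \ref{lem:blowup} they continue to both half-planes, so they are constant in $t$ by Liouville's theorem. This says that $\partial_{\bar y_i}\partial_{\bar y_j}r_3=0$, which forces the real cubic $r_3$ to vanish.

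Consequently $DX_h(y)=DX_h(0)+O(|y|^2)$ in the coordinates \eqref{eq:BNF}, and the characteristic polynomial of $DX_h$ along $Y$ has zero derivative at $p$. The same argument applies at every nearby point of $Y$.
\end{proof}

\begin{lem}\label{lem:flat}
$(F_k)$ holds for every $k$.
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Among the counterexamples $g$ on $\C^k$, choose one for which the real vector space $L$ of translations preserving $g$ has the largest dimension. Let $d=\deg g$.

We claim that $\{g=0\}=L$. Suppose that $g(a)=0$ and $a\notin L$. If the Hessian at $a$ is nonzero, then by induction and Lemma \ref{lem:cond} the frequencies are constant along the zero set near $a$. This is impossible, because the frequencies at $\lambda a$ are $\lambda^{d-2}$ times those at $a$. If the Hessian vanishes, the leading Taylor term $g'$ of $g$ at $a$ is another counterexample, by Lemma \ref{lem:blowup} with $l=0$. It is invariant under $L$, and Euler's identity for $g$ gives $\partial_ag'=0$. This contradicts the choice of $g$ and proves the claim.

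If $L=0$, the orbits of $g$ are bounded. Differentiating $\Phi_t(\lambda x)=\lambda\Phi_{\lambda^{d-2}t}(x)$ at $\lambda=1$ gives
\[
D\Phi_t\big(x-t(d-2)X_g(x)\big)=\Phi_t(x).
\]
Lemma \ref{lem:twist} now yields $0\le(d-2)\,\omega(X_g(x),x)=(d-2)\,d\,g(x)$, so $g=0$.

If $L\neq0$, choose linear Darboux coordinates with $\partial_{q_1}\in L$. By Lemma \ref{lem:reduce}, $g|_{p_1=0}$ descends to an entire polynomial on $\C^{k-1}$, which vanishes by induction. So $\{p_1=0\}\subset L$ and $g=-cp_1^d$, with $c>0$ and $d$ even. But then $Z_{11}(\tau)=Z_{11}(0)-\tau cd(d-1)p_1^{d-2}$ leaves $\C^+$ when $p_1\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MB}]
Combine Lemmas \ref{lem:cond} and \ref{lem:flat}.
\end{proof}

\section{Convergence of the Birkhoff normalization}

We will need the convergence theorem with parameters. Let $c:\mathcal M\to\R^m$ be a submersion whose fibers carry K\"ahler structures $\cP$ depending analytically on $c$. Let $h$ be a function which is entire on each fiber, with fiberwise Hamiltonian vector field $X$. Suppose that the sets $Y_c$ on which $h$ attains its maximum in each fiber form a submanifold $\cY$ on which $c$ is a submersion. We work near a point $p\in Y_0$. Differentials, Poisson brackets and holomorphic functions are understood fiberwise.

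Let $w_1,\dots,w_n$ be the frequencies at $p$, and let $S$ be the closure of $\{(e^{iw_j\sigma})_j:\sigma\in\R\}$ in $U(1)^n$.

\begin{thm}\label{thm:local}
There is an effective action of the torus $S$ near $p$ with the following properties, where $\rho_\sigma$ denotes the action of $(e^{iw_j\sigma})_j$.
\begin{enumerate}
\item It preserves $c$, $h$ and the symplectic forms of the fibers, and its fixed set is $\cY$.
\item At every point of $Y_0$ near $p$, the generator of $\rho_\sigma$ is the semisimple part of the formal vector field $X$.
\item The polarizations $\rho_\sigma^*\cP$ continue holomorphically to $\sigma\in\C^+$. As $\im\sigma\to\infty$, they converge to an $S$-invariant K\"ahler polarization $\cP^\infty$, for which $h$ is again entire.
\end{enumerate}
\end{thm}

Choose fiberwise Darboux coordinates $y$ with $\{y=0\}\subset\cY$ which at $p$ are as in Lemma \ref{lem:linear}. In the coordinates $(c,y)$, the linear part of $X$ at $p$ generates the rotation $R_t$.

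Let $\cO$ be the ring of complex formal series at $p$. Decomposing each jet space into generalized eigenspaces of $X$, we write $f\in\cO$ as $\sum_\lambda f_\lambda$, where $f_\lambda$ belongs to the eigenvalue $i\lambda$. We say that $f_\lambda$ has \emph{weight} $\lambda\in\sum\mathbb Zw_j$. Since $X$ is a real derivation of both the product and the Poisson bracket, weights add under these operations and change sign under conjugation. The functions $c$ and $h$ have weight $0$.

Let $\rho_t$ be the formal flow which multiplies $f_\lambda$ by $e^{i\lambda t}$. Then $\Phi_t=\rho_t\circ N_t$, where $N_t$ is tangent to the identity and has Taylor coefficients polynomial in $t$. Our task is to show that $\rho_t$ converges.

Put $\eta_j=(y_j)_{w_j}=y_j+O(2)$. In the formal coordinates $(c,\eta,\bar\eta)$, write $\cP=\{d\eta+B\,d\bar\eta=0\}$, so that $B(0)=0$.

\begin{lem}\label{lem:oneside}
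The entry $B_{jk}$ has only weights $\geq w_j+w_k$.
\end{lem}

\begin{proof}
Under pullback by a fiber-preserving map $\Psi$, the matrix $b$ of a polarization becomes
\begin{equation}\label{eq:pull}
\big(\partial_y\Psi+(b\circ\Psi)\,\partial_y\bar\Psi\big)^{-1}\big(\partial_{\bar y}\Psi+(b\circ\Psi)\,\partial_{\bar y}\bar\Psi\big).
\end{equation}
Let $b_t(x)=\sum_jb_t^{(j)}(x)$ be the Taylor expansion, in $x=(c,y,\bar y)$, of the matrix of $\cP_t$ in the coordinates $y$. By \eqref{eq:pull}, its coefficients are finite sums of terms $t^ae^{i\lambda t}$. We first show that only $\lambda\geq0$ occurs.

The linear flow is isometric. By Gronwall's inequality, there is $\delta>0$ such that $b_t(x)$ is holomorphic and bounded by $1$ for complex $x$ with $|x|(1+|t|)\le\delta$. Fix a real $x$, and let $\beta_\varepsilon\in H^\infty(\C^+)$ be the continuation of $t\mapsto b_t(\varepsilon x)$. For almost every real $t$,
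\begin{equation}\label{eq:taylor}
\Big\|\beta_\varepsilon(t)-\sum_{j\le N}\varepsilon^jb_t^{(j)}(x)\Big\|\le C_N\,\varepsilon^{N+1}(1+|t|)^{N+1}.
\end{equation}
Indeed, for $\varepsilon|x|(1+|t|)\le\delta/2$ this is Cauchy's estimate for the remainder. For larger $t$, it holds for each term separately, by $\|\beta_\varepsilon\|\le1$ and Cauchy's estimates for the $b_t^{(j)}$.

Let $\varphi(t)=\int\psi(\lambda)e^{i\lambda t}d\lambda$ with $\psi\in C_c^\infty(0,\infty)$. Then $\int\beta_\varepsilon\varphi\,dt=0$. Integrating \eqref{eq:taylor} against $\varphi$ and letting $\varepsilon\to0$, we get $\int b_t^{(j)}(x)\varphi(t)\,dt=0$ for all $j$. Hence no negative $\lambda$ occurs.

By \eqref{eq:pull}, this property survives pullback by formal maps which are tangent to the identity and have coefficients polynomial in $t$. So it holds for $\rho_t^*\cP=N_{-t}^*\cP_t$ in the coordinates $\eta$. The matrix of this polarization has entries $e^{-i(w_j+w_k)t}B_{jk}\circ\rho_t$, and the lemma follows.
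\end{proof}

\begin{lem}\label{lem:z}
There are convergent holomorphic coordinates $z_j=y_j+O(2)$ such that $z_j$ has only weights $\geq w_j$.
\end{lem}

\begin{proof}
A formal holomorphic function $f$ satisfies $\partial_{\bar\eta_k}f=\sum_jB_{jk}\partial_{\eta_j}f$, and so
\[
\sum_k\bar\eta_k\partial_{\bar\eta_k}f=\sum_{j,k}\bar\eta_kB_{jk}\partial_{\eta_j}f .
\]
The operator on the right raises the degree and, by Lemma \ref{lem:oneside}, does not lower weights. By induction on the degree, $f$ has only weights $\geq\lambda$ as soon as $f|_{\bar\eta=0}$ does.

Let $\cI\subset\cO$ be the ideal of $\cY$. Since $X$ vanishes on $\cY$, series of nonzero weight lie in $\cI$, and so $\cI=(\eta',\bar\eta')$. Fix $N\geq2$ with $N\min_{j\le l}w_j\geq\max_jw_j$. On $\cI^a/\cI^{a+1}$, the derivation $X$ is linear over $\cO/\cI$, and by Theorem \ref{thm:MB} its characteristic polynomial depends only on $c$. The product of these polynomials for $a<N$ is a monic polynomial, with coefficients analytic in $c$, which annihilates $X$ on $\cO/\cI^N$. Factor it according to its roots at $c=0$. We see that each weight projection on $\cO/\cI^N$ is a polynomial in $X$ with coefficients analytic in $c$. Therefore there are \emph{convergent} series $\tilde\eta_j\equiv\eta_j$ modulo $\cI^N$.

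In the complexification of $\mathcal M$, the submanifold $\{\bar{\tilde\eta}=0\}$ is transverse to $\cP$. Hence there is a convergent holomorphic function $z_j$ which equals $\tilde\eta_j$ on it. Then $z_j=y_j+O(2)$, and
\[
z_j|_{\bar\eta=0}\in\eta_j+(\eta')^N .
\]
By the choice of $N$, this restriction has only weights $\geq w_j$.
\end{proof}

Let $\zeta_j=(z_j)_{w_j}$. Then $(c,\zeta,\bar\zeta)$ are formal coordinates in which $\rho_t$ is the rotation $R_t$, and
\begin{equation}\label{eq:zu}
z_j=\zeta_j+u_j(c,\zeta,\bar\zeta),\qquad u_j=O(2),\quad u_j\text{ has only weights}>w_j .
\end{equation}
Choose an analytic fiberwise K\"ahler potential $\phi=\sum|z_j|^2+O(3)$, so that $\omega=i\partial\bar\partial\phi$, and put $\pi_j=\partial\phi/\partial z_j$.

\begin{lem}\label{lem:pi}
The function $\pi_j$ has only weights $\geq-w_j$.
\end{lem}

\begin{proof}
We use the formal coordinates $(c,z,\bar\zeta)$. The substitution \eqref{eq:zu} and its inverse do not lower weights. So a series has only weights $\geq\lambda$ exactly when all of its monomials $c^\gamma z^\alpha\bar\zeta^\beta$ satisfy $(\alpha-\beta)\cdot w\geq\lambda$.

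Since $\omega=i\sum dz_j\wedge d\pi_j$, we have $\{z_k,z_j\}=0$ and $\{z_k,\pi_j\}=a\delta_{kj}$ for a constant $a\neq0$. Thus
\[
\sum_mA_{km}\frac{\partial\pi_j}{\partial\bar\zeta_m}=\delta_{kj},\qquad A_{km}=a^{-1}\{z_k,\bar\zeta_m\}.
\]
Now $A(0)$ is the identity and $A_{km}$ has only weights $\geq w_k-w_m$. By the geometric series, $\partial\pi_j/\partial\bar\zeta_m=(A^{-1})_{mj}$ has only weights $\geq w_m-w_j$. Hence the monomials of $\pi_j$ with $\beta\neq0$ satisfy $(\alpha-\beta)\cdot w\geq-w_j$. Those with $\beta=0$ do so trivially.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We have $\bar\pi_j=z_j+G_j(c,z,\bar z)$, where $G_j=O(2)$ is convergent. By Lemma \ref{lem:pi}, $\bar\pi_j$ has no weights above $w_j$. Let $\Pi_j$ be the operator on series in $(c,\zeta,\bar\zeta)$ which keeps the monomials of weight $>w_j$. Applying it to $\bar\pi_j$ gives
\begin{equation}\label{eq:RH}
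u_j=-\Pi_j\,G_j(c,\zeta+u,\bar\zeta+\bar u),\qquad j=1,\dots,n.
\end{equation}
This equation determines the terms of $u$ of each degree from those of lower degree, so it has only one formal solution of order $\geq2$.

Consider the Banach algebra of series with norm $\sum|\text{coefficient}|\,\varepsilon^{\text{degree}}$. Conjugation is an isometry and $\Pi_j$ has norm at most $1$. On the series $u$ of order $\geq2$ with $\|u\|\le\varepsilon$, the right side of \eqref{eq:RH} has norm $O(\varepsilon^2)$ and Lipschitz constant $O(\varepsilon)$. For small $\varepsilon$ it therefore has a fixed point, which must be our $u$. So $u$ converges, and $(c,\zeta,\bar\zeta)$ are analytic coordinates. Let $S$ act diagonally on $\zeta$. Property (1) holds formally, hence analytically.

For (2), let $X'$ generate $\rho_\sigma$. It commutes with $X$. At a point of $Y_0$ near $p$, the linear parts of $X$ and $X'$ commute, are semisimple, and have the same spectrum as at $p$. The eigenvalues of their difference thus lie in a fixed finite set, vary continuously, and vanish at $p$. So the linear parts agree. Then $X-X'$ is nilpotent on jets while $X'$ is semisimple, which proves (2).

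For (3), note that $\rho_\sigma^*\cP$ is the common kernel of the differentials of
\[
z_j^\sigma=\zeta_j+\sum_{\lambda>w_j}e^{i(\lambda-w_j)\sigma}(u_j)_\lambda .
\]
These series converge in the Banach algebra for $\im\sigma\geq0$, are holomorphic in $\sigma$, and tend to $\zeta_j$ as $\im\sigma\to\infty$. They Poisson commute for real $\sigma$, hence for all $\sigma$. On a small invariant neighborhood of $p$, the $dz^\sigma$ are uniformly close to $d\zeta$, so their kernels are positive. The limit is $\cP^\infty=\{d\zeta=0\}$.

Finally, fix $x$ and use the matrices $B$ as coordinates on its Siegel space. For small real $t$, the map $\sigma\mapsto\Phi_t^*\rho_\sigma^*\cP(x)$ is bounded and holomorphic on $\C^+$. Therefore, uniformly in $t$,
\[
\Phi_t^*\cP^\infty(x)=\lim_{s\to\infty}\int_\R\Phi_t^*\rho_\sigma^*\cP(x)\,\frac{s\,d\sigma}{\pi(\sigma^2+s^2)} .
\]
For real $\sigma$ the integrand continues to $t\in\C^+$, because $\rho_\sigma$ commutes with $\Phi_t$. The ball $\{\|B\|<1\}$ is convex, so Lemma \ref{lem:limit} shows that $h$ is entire for $\cP^\infty$.
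\end{proof}

\begin{cor}\label{cor:birkhoff}
If $h$ is entire near a local maximum, there are analytic Darboux coordinates there in which $h$ Poisson commutes with its quadratic part. If $w_1,\dots,w_n$ are rationally independent, then $h=f(|y_1|^2,\dots,|y_n|^2)$, with $f$ analytic and convex on the positive orthant near $0$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:local} without parameters, and linearize the action by the equivariant Darboux theorem. In the nonresonant case $S=U(1)^n$, and Corollary \ref{cor:convex} gives convexity.
\end{proof}

\section{Integrability from complex time evolution}

We can now state and prove the main result.

\begin{thm}\label{thm:main}
Let $M$ be a compact connected real-analytic K\"ahler manifold and let $h$ be a real-analytic entire Hamiltonian. Then every neighborhood of a connected component of the maximum set of $h$ contains a nonempty open set $U$ with a free analytic Hamiltonian action of a torus, with moment map $\mu$, such that
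\[
h|_U=f\circ\mu
\]
for an analytic convex function $f$.
\end{thm}

Thus $U$ is fibered by invariant isotropic tori on which the flow is linear. This is complete integrability in the sense of Nekhoroshev \cite{Ne}, and it implies Liouville integrability near each torus. By Remark \ref{rem:ray}, it holds for every smooth geodesic ray with analytic initial data.

To carry out the induction without passing to orbifolds, we use the following notion. Suppose that a torus $T$ acts locally freely on a symplectic manifold, with moment map $\mu$. Near each point, the local $T$-orbits are parametrized by a manifold, which we call a \emph{local quotient}. It is fibered by $\mu$, and its fibers are symplectic, with tangent spaces $\ker d\mu/\mathfrak t\cdot x$.

\begin{defn}
A \emph{stage} for $h$ is a symplectic manifold with a locally free Hamiltonian action of a torus $T$ preserving $h$, such that
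\begin{enumerate}
\item $\mu$ is a proper map onto an open ball in $\mathfrak t^*$, and
\item the fibers of the local quotients carry a $T$-invariant analytic family of K\"ahler polarizations, for which $h$ is entire.
\end{enumerate}
\end{defn}

The manifold $M$ is itself a stage, with $T$ trivial.

\begin{lem}\label{lem:step}
In any stage, either $h$ is constant on each component of each fiber of $\mu$, or some nonempty $T$-invariant open subset is a stage for an extension of the action to a torus $T\times S$ with $\dim S>0$.
\end{lem}

\begin{proof}
Call a compact connected subset $Y$ of a fiber a \emph{peak} if, on some neighborhood of $Y$ in that fiber, $h$ attains its maximum exactly on $Y$. By Theorem \ref{thm:MB}, applied in local quotients, peaks are $T$-invariant submanifolds with definite normal Hessian and constant frequencies, and every component of every fiber contains one. Choose a peak $Y$ of the least possible dimension, and assume that $\mu=0$ on it. If $Y$ is open in its fiber, then so is every peak, and the first alternative holds. Suppose that it is not.

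We first show that $Y$ persists. Identify the nearby fibers with $\mu^{-1}(0)$ and choose a tubular neighborhood of $Y$. For small $c$, the function $h$ on $\mu^{-1}(c)$ has a unique maximum on each normal disc. These points form a manifold $Y_c$ diffeomorphic to $Y$. The maximum set of $h$ in the tube lies in $Y_c$, and its components are peaks. By minimality of the dimension, it is all of $Y_c$. The union $\cY$ of the $Y_c$ is analytic, by the implicit function theorem applied to the normal derivatives of $h$.

Theorem \ref{thm:local} now applies in a local quotient at each point of $Y$, always with the same nontrivial torus $S$. By parts (2) and (3), the local actions and the polarizations $\cP^\infty$ are canonical, so they agree on overlaps near $Y$ and are $T$-invariant. For $a\in\mathfrak s$, let $\nu_a$ be the fiberwise Hamiltonian of the action of $a$, normalized to vanish on $\cY$. These functions lift and glue to $T$-invariant analytic functions near $Y$. They Poisson commute with each other, with $\mu$ and with $h$, and $d\nu_a=0$ on $\cY$. The function $\nu_w$ which generates $\rho_\sigma$ has negative definite normal Hessian. Hence, for small $\varepsilon$, the inequalities $|\mu|<\varepsilon$ and $\nu_w>-\varepsilon$ define a connected, relatively compact neighborhood $W$ of $Y$ which is invariant under all these flows.

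We claim that the $\nu_a$ generate an action of $S$ on $W$. Let $a$ satisfy $\exp a=1$, and let $\psi$ be the time-one map of $\nu_a$. It fixes $\cY$ and induces the identity on local quotients. So, near a point of $Y$, we have $\psi(x)=\exp(b(x))\cdot x$, where $b$ is $\mathfrak t$-valued and vanishes on $\cY$. Then
\[
0=\psi^*\omega-\omega=\sum_jdb_j\wedge d\mu_j .
\]
Thus $db$ vanishes on $\ker d\mu$, and $b$ is locally a function of $\mu$. Since $\cY$ meets all nearby fibers, $b=0$. By analyticity, $\psi$ is the identity on $W$.

The moment map $(\mu,\nu)$ of $T\times S$ is proper from $W$ to the region $\{|\mu|<\varepsilon,\ \nu_w>-\varepsilon\}$. As $S$ acts effectively on local quotients, the action is locally free somewhere, and the image has nonempty interior. By Sard's theorem and properness, the image contains a ball of regular values. On the preimage of this ball we take the K\"ahler quotients of $\cP^\infty$ by $S$ (see \cite{GS1}). They satisfy condition (2), by Theorem \ref{thm:local}(3) and Lemma \ref{lem:reduce}.
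\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:step} repeatedly, starting from $M$. In the first step there are no parameters, so we may use the given component as the peak and take $W$ inside the given neighborhood. The orbits of the torus are isotropic, so its dimension never exceeds $\dim_\C M$, and the process stops.

On a connected component of the last stage, $\mu$ is a fibration over a ball with connected fibers, and $h$ is constant on the fibers. So $h=f\circ\mu$ with $f$ analytic, and $f$ is convex by Corollary \ref{cor:convex}. Divide the torus by the finite kernel of the action, and let $U$ be the dense open subset on which it then acts freely.
\end{proof}

\section{Left-invariant complexifiers on $T^*K$}

Let $K$ be a compact connected Lie group, and identify $T^*K$ with $K\times\mathfrak k$ by left translation and an invariant inner product. The complexifiers of \cite{KMN} are $Ad$-invariant functions of $\xi\in\mathfrak k$. We now drop the $Ad$-invariance. Let $\mathcal V$ be the complexified vertical polarization.

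\begin{thm}\label{thm:K}
Let $h(x,\xi)=h(\xi)$ be real analytic. Suppose that $\mathcal V_t=\Phi_t^*\mathcal V$ continues holomorphically to $C^\infty$ K\"ahler polarizations $\mathcal V_\tau$, $\tau\in\C^+$. Then every nonempty $Ad$-invariant open subset of $\mathfrak k$ contains a nonempty open set $\Omega$ on which
\[
h=f(I_1,\dots,I_r),
\]
where $f$ is analytic and convex, and the $I_j$ are analytic functions on $\Omega$ which generate a free torus action on $K\times\Omega$.
\end{thm}

\begin{proof}
Let $\mu(x,\xi)=Ad_x\xi$ be the moment map of the left action, and let $T$ be a maximal torus. Choose a ball $D$ in the open Weyl chamber which lies in the given set. The cross-section $U_0=\mu^{-1}(D)$ is symplectic \cite{GS2}, and it is preserved by the flow of every left-invariant function. The torus $T$ acts freely on it with proper moment map $\mu$, and the quotients of the fibers are the adjoint orbits. We will show that $U_0$ is a stage.

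For $m=(x,\xi)\in U_0$, let $\mathfrak n\subset\mathfrak k_\C$ be the sum of the root spaces for which $\kappa$ is negative on $\mathfrak n\cdot m$. Then $\mathfrak b=\mathfrak t_\C+\mathfrak n$ is a Borel subalgebra independent of $m$. The subspace $N=\mathfrak b\cdot m$ is isotropic, with
\[
N^\omega=(\ker d\mu)_\C\oplus\mathfrak n\cdot m,\qquad N^\omega/N=(\ker d\mu/\mathfrak t\cdot m)_\C .
\]
We have $\mathcal V_t\cap N=0$ for real $t$, since $K$ acts freely on the base and commutes with the flow. We have $\mathcal V_\tau\cap N=0$ for $\tau\in\C^+$, since $\kappa\le0$ on $N$. By Lemma \ref{lem:reduce}, the reduction of $\mathcal V_\tau$ is holomorphic in $\tau$.

Write $u\in\mathcal V_\tau\cap N^\omega$ as $e+b$, with $e\in(\ker d\mu)_\C$ and $b\in\mathfrak n\cdot m$. Then $\kappa(e)=\kappa(u)-\kappa(b)$, so the reduction is positive for $\tau\in\C^+$. It is also positive for $\tau=0$, because $b\neq0$ for a nonzero vertical $u$. In that case it is the subspace $Ad_{x^{-1}}\mathfrak n$ of the complexified tangent space of the orbit of $\xi$, which is the invariant K\"ahler polarization. Hence $h$ is entire for this polarization, and $U_0$ is a stage.

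Iterating Lemma \ref{lem:step} as before gives a $T$-invariant open set $U\subset U_0$ with a free torus action, on which $h$ is a function $f$ of the moment map. The components of this moment map are $T$-invariant, so they extend to left-invariant functions $I_j$ on $K\cdot U=K\times\Omega$. Their flows commute with $K$ and restrict to the given flows on $U$, so they generate a free torus action. Finally, $\Phi_t^*\mathcal V_i=\mathcal V_{i+t}$, and Corollary \ref{cor:convex} applied to $\mathcal V_i$ shows that $f$ is convex.
\end{proof}

\section{The limit at infinite imaginary time}

On the set $U$ of Theorem \ref{thm:main}, the evolution can be written down explicitly. This gives both a converse and the limit of the polarizations.

Suppose that $h=f\circ\mu$ for a free Hamiltonian action of an $r$-torus on a K\"ahler manifold. Fix a point $x$, and choose Darboux coordinates on $T_xM$ with $\partial_{q_j}=X_{\mu_j}$ and $dp_j=d\mu_j$ for $j\le r$. Let $F$ be the Hessian of $f$ at $\mu(x)$, extended by zero to an $n\times n$ matrix. Let $Z^0(t)$ be the matrix at $x$ of the pullback of $\cP$ by the element $\exp(t\,df(\mu(x)))$ of the torus. It is a quasi-periodic function of $t$.

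\begin{prop}\label{prop:limit}
The function $h$ is entire at $x$ if and only if $F\geq0$ and $Z^0$ has no negative frequencies. In that case $\cP_{is}(x)$ converges as $s\to\infty$ to a Lagrangian subspace whose real vectors are spanned by the $\sum_jf_{jk}X_{\mu_j}$, $k=1,\dots,r$.
\end{prop}

\begin{proof}
The map $D\Phi_t(x)$ is the shear $(q,p)\mapsto(q+tFp,p)$ followed by the differential of the torus element. Hence $\cP_t(x)$ has matrix
\[
Z(t)=Z^0(t)+tF .
\]
If $Z^0$ has no negative frequencies, its Poisson integral is holomorphic with positive imaginary part. Together with $F\geq0$, this shows that $h$ is entire at $x$.

Conversely, suppose that $h$ is entire at $x$. The function $Z(\tau)-\tau F$ is bounded in a strip along $\R$, since $Z^0$ is the restriction of an analytic function on a torus. Above the strip it grows at most polynomially, since $\im Z>0$. By the Phragm\'en--Lindel\"of principle it is bounded. So $Z^0$ has no negative frequencies, and
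\[
Z(is)=isF+Z^\infty+o(1),
\]
where $Z^\infty$ is the mean of $Z^0$ and $\im Z^\infty>0$. In particular $F\geq0$. The limit of $\cP_{is}(x)$ is cut out by $F\,dp=0$ and by the component of $dq+Z^\infty dp=0$ along $\ker F$. Its real solutions are $dp=0$, $dq\in\operatorname{im}F$.
\end{proof}

When the action is holomorphic, $Z^0$ is constant, and one recovers the convexity condition of \cite{RZ,LW}. In general, Theorem \ref{thm:main} and Proposition \ref{prop:limit} show that every analytic entire complexifier on a compact K\"ahler manifold has, on a nonempty open set, the behavior familiar from those examples: the real directions of the limit polarization are tangent to invariant isotropic tori.

\begin{rem}\label{rem:open}
We have not shown that the integrable set can be taken to be dense in $M$. Analyticity is used in Lemma \ref{lem:cond} and in solving \eqref{eq:RH}, and we make no claim about $C^\infty$ complexifiers. The argument also needs a maximum from which to start, so it does not cover Hamiltonians without symmetry on a general cotangent bundle.
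\end{rem}

\end{document}
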